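\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\smallskip\noindent{\bf Proof}:}{\hfill\rule{2mm}{3mm}\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{An enstrophy proof of the inviscid limit for 2D incompressible flow with Navier friction condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{LNP}, M. C. Lopes Filho, H. J. Nussenzveig Lopes and G. Planas showed that 2D viscous flows in a bounded domain, with Navier friction condition and initial vorticity in $L^p$, $p>2$, converge along a sequence of vanishing viscosities to a weak solution of the Euler equations. We give a short, self-contained proof of their theorem. It rests on one $L^2$ estimate, for the vorticity minus an extension of its boundary values to a strip whose width is the viscosity. It needs no maximum principle, no $L^p$ elliptic or parabolic theory and no compatible initial data, and it includes the case $p=2$.
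\end{abstract}

\section{Introduction}

In \cite{LNP}, Lopes Filho, Nussenzveig Lopes and Planas established the inviscid limit under the Navier friction condition for initial vorticities in $L^p$, $p>2$. The case of bounded vorticity had been settled by Clopeau, Mikeli\'c and Robert \cite{CMR}. The aim of this article is to prove the theorem of \cite{LNP} by the energy method alone. The obstacle is the flux of enstrophy through the boundary, which has no sign. This flux is the reason why the energy method is set aside in \cite[Section 4, Remark 2]{LNP}.

The original proof goes around the obstacle in several stages. The initial vorticity is approximated, through a fixed point argument, by functions that satisfy the boundary condition. The regularity theorem of \cite{CMR} then gives solutions with bounded velocity. Their vorticity is compared, by a maximum principle, with the solution of an auxiliary parabolic problem. An $L^p$ estimate for that problem is closed using Calder\'on--Zygmund theory and interpolation, and finally the approximation is removed. The expositions \cite{Lopes,MM} also rely on the maximum principle. Kelliher \cite{Kelliher} extended the theory to more general domains and friction coefficients. Recently Demmel \cite{Demmel} reached every $p>1$, with strong convergence of vorticity. His argument is longer: in addition to compatible approximations, it uses a splitting of the vorticity, parabolic smoothing, renormalization and a barrier near the boundary.

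Here we subtract from the vorticity an extension of its boundary values, supported within distance $\nu$ of the boundary, where $\nu$ is the viscosity. The difference vanishes on the boundary, so there is no flux to control. The price is a source term supported in the strip. Poincar\'e's inequality in the strip puts a factor $\nu$ in front of this term, and the dissipation of kinetic energy then closes a Gronwall argument. This computation and a textbook Galerkin construction replace all the stages listed above.

The two ideas behind the computation have earlier sources. Shifting the vorticity so that it vanishes on the boundary is a known device, see Masmoudi and Rousset \cite{MR}. The closest work is that of Demmel and Wiedemann \cite{DW}. They estimate a shifted vorticity in $L^2$, with an extension that does not depend on $\nu$, and obtain strong solutions at fixed viscosity. For bounds uniform in $\nu$ they appeal to \cite{LNP}. The use of a corrector and of Poincar\'e's inequality in a strip of width $\nu$ goes back to Kato's work on the no-slip problem \cite{Kato}. The smallness of the normal velocity in a thin strip is also exploited in \cite{Demmel}. What appears to be new is that cutting off the shift at Kato's scale makes the enstrophy estimate uniform in $\nu$.

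Four sections follow. Section 2 fixes notation and derives the vorticity formulation. Section 3 contains the uniform estimate, Section 4 constructs the viscous solutions, and Section 5 states and proves the theorem.

\section{Preliminaries}

Let $\Omega\subset\R^2$ be a bounded, simply connected domain with smooth boundary. Write $\mathbf n$ for the outward unit normal, $\tau$ for the counterclockwise unit tangent and $\kappa$ for the curvature, so that $\partial_\tau\tau=-\kappa\mathbf n$. Fix $T>0$ and $\alpha\in C^2(\partial\Omega)$ with $\alpha\geq0$. For $\nu>0$ we consider
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
u_t+u\cdot\nabla u=-\nabla\pi+\nu\Delta u,\quad \dv u=0 & \mbox{in }\Omega\times(0,T),\\
u\cdot\mathbf n=0,\quad 2(Du)_S\mathbf n\cdot\tau+\alpha\,u\cdot\tau=0 & \mbox{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0 & \mbox{in }\Omega,
\end{array}\right.
\end{equation}
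where $(Du)_S$ is the symmetric part of $Du$.

The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial\Omega$, and let $V=H\cap H^1(\Omega)$. The Biot--Savart operator is $K_\Omega=\nabla^\perp\Delta^{-1}$, where $\Delta$ is the Dirichlet Laplacian and $\nabla^\perp=(-\partial_2,\partial_1)$. Throughout,
\[u_0=K_\Omega[\omega_0],\qquad \omega_0\in L^2(\Omega).\]
Constants $C$ may depend on $\Omega$, $\alpha$, $T$ and $\|\omega_0\|$, but not on $\nu$. Any further dependence is shown by a subscript.

We use three classical facts. First, $H=\nabla^\perp H^1_0(\Omega)$ because $\Omega$ is simply connected. By $L^2$ regularity for the Dirichlet Laplacian, $\curl:V\to L^2(\Omega)$ is therefore an isomorphism with inverse $K_\Omega$, smooth fields are dense in $V$, and
\begin{equation}\label{elliptic}
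\|v\|_{H^1}\leq C\|\curl v\|,\qquad \|v\|_{H^2}\leq C\|\curl v\|_{H^1}\qquad(v\in V).
\end{equation}
Second, we have the Ladyzhenskaya and trace inequalities
\begin{equation}\label{lady}
\|f\|_{L^4}^2+\|f\|^2_{L^2(\partial\Omega)}\leq C\|f\|\,\|f\|_{H^1}.
\end{equation}
Third, we have the chain rule \cite[Chapter III, Lemma 1.2]{Temam}. If $X=V$ or $X=H^1_0(\Omega)$, $w\in L^2(0,T;X)$ and $w_t\in L^2(0,T;X')$, then $w\in C([0,T];L^2)$ and $\frac{d}{dt}\|w\|^2=2\langle w_t,w\rangle$.

The nonlinear terms will be bounded by $N(v)=\|v\|_{L^4}\|v\|_{W^{1,4}}$. If $v\in V\cap H^2$ and $\|v\|\leq\|u_0\|$, then (\ref{lady}), (\ref{elliptic}) and Young's inequality give, for every $\vare>0$,
\begin{equation}\label{N}
N(v)^2\leq C\|v\|\,\|v\|_{H^1}^2\|v\|_{H^2}\leq\vare\|\curl v\|_{H^1}^2+C_\vare\|\curl v\|^4.
\end{equation}

The viscous term is represented by the nonnegative symmetric form
\[a(v,\varphi)=2\int_\Omega(Dv)_S:(D\varphi)_S\,dx+\int_{\partial\Omega}\alpha\,(v\cdot\tau)(\varphi\cdot\tau)\,dS .\]

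\begin{definition}
A weak solution of (\ref{NS}) is a field $u\in C([0,T];H)\cap L^2(0,T;V)$ with $u(0)=u_0$ such that, in the sense of distributions on $(0,T)$,
\begin{equation}\label{weak}
\frac{d}{dt}(u,\varphi)+(u\cdot\nabla u,\varphi)+\nu a(u,\varphi)=0\qquad\mbox{for all }\varphi\in V.
\end{equation}
It is a strong solution if also $u\in L^2(0,T;H^2)$ and $u_t\in L^2(0,T;H)$.
\end{definition}

This is the weak formulation of \cite{CMR,LNP}. Fix a field $B\in C^1(\overline\Omega;\R^2)$ with $B=(2\kappa-\alpha)\tau$ on $\partial\Omega$. The next lemma is a variational version of the observation in \cite{CMR} that the friction condition reads $\curl u=B\cdot u$.

\begin{lemma}\label{form}
The quantity $\|v\|^2+a(v,v)$ is equivalent to $\|\curl v\|^2$ on $V$. Suppose that $v\in V$ and $f\in L^2$ satisfy $a(v,\varphi)=(f,\varphi)$ for all $\varphi\in V$. Then $\zeta=\curl v$ satisfies
\[\zeta-B\cdot v\in H^1_0(\Omega),\qquad \|\zeta\|_{H^1}\leq C(\|f\|+\|v\|_{H^1}),\]
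and $(\nabla^\perp\zeta+f,\varphi)=0$ for all $\varphi\in H$.
\end{lemma}

\begin{proof}
For smooth $v,\varphi\in V$ we have
\[2(Dv)_S:(D\varphi)_S-\curl v\,\curl\varphi=2\sum_{i,j}\partial_jv_i\,\partial_i\varphi_j=2\dv(\varphi\cdot\nabla v),\]
and $\mathbf n\cdot(\varphi\cdot\nabla v)=-\kappa(v\cdot\tau)(\varphi\cdot\tau)$ on $\partial\Omega$. By the divergence theorem and density,
\begin{equation}\label{curlform}
a(v,\varphi)=(\curl v,\curl\varphi)-\int_{\partial\Omega}(B\cdot v)(\varphi\cdot\tau)\,dS\qquad(v,\varphi\in V).
\end{equation}
For $\varphi=v$ the boundary integral is at most $C\|v\|\,\|\curl v\|$ in absolute value, by (\ref{lady}) and (\ref{elliptic}). This gives the equivalence.

Now let $\theta\in B\cdot v+H^1_0(\Omega)$ solve the Dirichlet problem $(\nabla\theta,\nabla\psi)=-(f,\nabla^\perp\psi)$ for all $\psi\in H^1_0(\Omega)$. Then $\theta$ has the three properties claimed for $\zeta$. For $\varphi\in V$, Green's formula and (\ref{curlform}) give
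\[(\theta,\curl\varphi)=(f,\varphi)+\int_{\partial\Omega}(B\cdot v)(\varphi\cdot\tau)\,dS=(\zeta,\curl\varphi).\]
Since $\curl$ maps $V$ onto $L^2$, we conclude that $\zeta=\theta$.
\end{proof}

Let $u$ be a weak solution and $\omega=\curl u$. Since $(u\cdot\nabla u,\varphi)=-(u,u\cdot\nabla\varphi)$, it follows from (\ref{weak}) and (\ref{lady}) that
\begin{equation}\label{dual}
\|u_t\|_{V'}\leq C(\|u\|+\nu)\|u\|_{H^1}.
\end{equation}
So the chain rule applies, and $\|u(t)\|^2+2\nu\int_0^ta(u,u)\,ds=\|u_0\|^2$. By Lemma \ref{form},
\begin{equation}\label{energy}
\|u(t)\|\leq\|u_0\|,\qquad \nu\int_0^T\|\omega\|^2\,dt\leq C(1+\nu).
\end{equation}

If $u$ is a strong solution, Lemma \ref{form} applies at almost every time with $f=-\nu^{-1}(u_t+u\cdot\nabla u)$. It shows that $\omega=B\cdot u$ on $\partial\Omega$ and that $u_t+u\cdot\nabla u-\nu\nabla^\perp\omega$ is orthogonal to $H$. Pairing this field with $u_t$ gives
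\begin{equation}\label{ut}
\|u_t\|\leq CN(u)+\nu\|\nabla\omega\|.
\end{equation}
Pairing it with $\nabla^\perp\psi$, $\psi\in C^\infty_c(\Omega)$, gives the vorticity formulation
\begin{equation}\label{vort}
\omega_t+u\cdot\nabla\omega=\nu\Delta\omega\ \mbox{ in }H^{-1}(\Omega),\qquad \omega=B\cdot u\ \mbox{ on }\partial\Omega,
\end{equation}
for almost every $t$. Here $\omega\in L^2(0,T;H^1)$ and $\omega_t=\curl u_t\in L^2(0,T;H^{-1})$.

\section{{\it A priori} estimate on enstrophy}

Let $d$ be the distance to $\partial\Omega$ and let $\Gamma=\{x\in\Omega:d(x)<\nu\}$. Fix $d_0\in(0,1]$ so small that $(y,s)\mapsto y-s\mathbf n(y)$ is a diffeomorphism from $\partial\Omega\times[0,d_0]$ onto $\{x\in\overline\Omega:d(x)\leq d_0\}$, with Jacobian between $1/2$ and $2$. In particular $d$ is smooth on this set. For $0<s<\nu\leq d_0$ and smooth $f$,
\[|f(y-s\mathbf n)|\leq|f(y)|+\int_0^\nu|\nabla f(y-r\mathbf n)|\,dr.\]
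Taking $L^q$ norms in $(y,s)$, we obtain, for $q=2,4$ and all $f\in W^{1,q}(\Gamma)$,
\begin{equation}\label{strip}
\|f\|_{L^q(\Gamma)}\leq C\nu^{1/q}\|f\|_{L^q(\partial\Omega)}+C\nu\|\nabla f\|_{L^q(\Gamma)}.
\end{equation}

\begin{lemma}\label{apriori}
There are $\nu_0>0$ and $C$ such that, for $0<\nu\leq\nu_0$, every strong solution of (\ref{NS}) satisfies $\|\omega(t)\|\leq C$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\nu\leq d_0$ and set
\[g=(1-d/\nu)_+\,B\cdot u,\qquad \eta=\omega-g,\qquad F=g_t+u\cdot\nabla g.\]
Both $g$ and $F$ vanish outside $\Gamma$. By (\ref{vort}), $\eta\in L^2(0,T;H^1_0)$, $\eta_t\in L^2(0,T;H^{-1})$ and
\[\eta_t+u\cdot\nabla\eta-\nu\Delta\eta=\nu\Delta g-F.\]
We pair this equation with $\eta$. The transport term drops out, and $\|\eta\|_{L^2(\Gamma)}\leq C\nu\|\nabla\eta\|$ by (\ref{strip}). Hence
\[\frac12\frac{d}{dt}\|\eta\|^2+\nu\|\nabla\eta\|^2=-\nu(\nabla g,\nabla\eta)-(F,\eta)\leq C\nu\|\nabla\eta\|\big(\|\nabla g\|+\|F\|\big),\]
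and so
\begin{equation}\label{eta}
\frac{d}{dt}\|\eta\|^2+\nu\|\nabla\eta\|^2\leq C\nu\big(\|\nabla g\|^2+\|F\|^2\big).
\end{equation}

We estimate the two terms on the right. In $\Gamma$,
\[\nabla g=(1-d/\nu)\nabla(B\cdot u)-\nu^{-1}(B\cdot u)\nabla d.\]
By (\ref{strip}) and the trace inequality, $\|u\|_{L^2(\Gamma)}\leq C\nu^{1/2}\|u\|_{H^1}$. Therefore
\begin{equation}\label{gradg}
\nu\|\nabla g\|^2\leq C\|\omega\|^2.
\end{equation}
Next, $u\cdot\nabla d$ vanishes on $\partial\Omega$, so (\ref{strip}) gives $\|u\cdot\nabla d\|_{L^4(\Gamma)}\leq C\nu\|u\|_{W^{1,4}}$. This cancels the factor $\nu^{-1}$ in $u\cdot\nabla g$, and H\"older's inequality yields $\|u\cdot\nabla g\|\leq CN(u)$. Also $\|g_t\|\leq C\|u_t\|$. By (\ref{ut}) and (\ref{N}),
\begin{equation}\label{F}
\|F\|^2\leq CN(u)^2+C\nu^2\|\nabla\omega\|^2\leq C(\vare+\nu^2)\|\omega\|_{H^1}^2+C_\vare\|\omega\|^4.
\end{equation}

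Since $\omega=\eta+g$, (\ref{gradg}) gives $\nu\|\omega\|^2_{H^1}\leq2\nu\|\nabla\eta\|^2+C\|\omega\|^2$. Inserting (\ref{gradg}) and (\ref{F}) into (\ref{eta}), we find
\[\frac{d}{dt}\|\eta\|^2+\nu\|\nabla\eta\|^2\leq C_0(\vare+\nu^2)\,\nu\|\nabla\eta\|^2+C_\vare\big(1+\nu\|\omega\|^2\big)\|\omega\|^2,\]
with $C_0$ independent of $\vare$ and $\nu$. Fix $\vare>0$ and $\nu_0\in(0,d_0]$ with $C_0(\vare+\nu_0^2)\leq1$. For $\nu\leq\nu_0$ the first term on the right is absorbed by the left side. By (\ref{energy}) we have $\|g\|\leq C$, so $\|\omega\|^2\leq C(1+\|\eta\|^2)$ and $\|\eta(0)\|\leq C$. Thus
\[\frac{d}{dt}\big(1+\|\eta\|^2\big)\leq C\big(1+\nu\|\omega\|^2\big)\big(1+\|\eta\|^2\big).\]
By (\ref{energy}), the integral of $1+\nu\|\omega\|^2$ over $(0,T)$ is bounded independently of $\nu$. Gronwall's lemma bounds $\|\eta(t)\|$, and hence $\|\omega(t)\|$.
\end{proof}

{\bf Remark:} For a strip of width $\delta$, the right side of (\ref{eta}) would be bounded by a multiple of $(\nu/\delta)\|\omega\|^2+(\delta^2/\nu)\|F\|^2$. If $\delta$ is fixed, the second coefficient blows up as $\nu\to0$. The choice $\delta=\nu$ keeps the first coefficient bounded and makes the second equal to $\nu$, which is the weight that (\ref{energy}) requires.

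\section{Well-posedness at fixed viscosity}

It remains to produce a strong solution. The regularity below was obtained in \cite[Theorem 1.1]{DW}, by way of the compatible approximations of \cite{LNP}. We prove it directly, by the Galerkin argument that is classical in the no-slip case \cite[Chapter III, Theorem 3.10]{Temam}. No compatibility condition arises, because $u_0$ belongs to the domain $V$ of the form $a$.

\begin{Prop}\label{wp}
For each $\nu>0$, problem (\ref{NS}) has exactly one weak solution, and this solution is strong.
\end{Prop}

\begin{proof}
By Lemma \ref{form}, $(\cdot,\cdot)+a(\cdot,\cdot)$ is an equivalent inner product on $V$, and $V$ is dense and compactly embedded in $H$. So there is an orthonormal basis $\{e_j\}$ of $H$, which is also an orthogonal basis of $V$ for that inner product, with $a(e_j,\varphi)=\lambda_j(e_j,\varphi)$ for all $\varphi\in V$. Let $E_m$ be the span of $e_1,\dots,e_m$, and define $A$ on $E_m$ by $Ae_j=\lambda_je_j$. Lemma \ref{form} and (\ref{elliptic}) give
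\begin{equation}\label{A}
\|v\|_{H^2}\leq C(\|Av\|+\|v\|_{H^1})\qquad(v\in E_m),
\end{equation}
with $C$ independent of $m$.

Let $u_m(t)\in E_m$ solve (\ref{weak}) for all $\varphi\in E_m$, with $u_m(0)$ the projection of $u_0$ onto $E_m$. The choice $\varphi=u_m$ shows that $u_m$ exists on $[0,T]$ and satisfies (\ref{energy}). Put $y=\|u_m\|^2+a(u_m,u_m)$. Then $y(0)\leq C$ and $\int_0^Ty\,dt\leq C_\nu$. Now choose $\varphi=u_m+Au_m$, and use (\ref{A}) and (\ref{N}) with $\vare$ a small multiple of $\nu^2$:
\[y'+\nu\|Au_m\|^2\leq C\nu^{-1}N(u_m)^2\leq\frac\nu2\|Au_m\|^2+C_\nu(1+y)y.\]
By Gronwall's lemma and (\ref{A}), $\{u_m\}$ is bounded in $L^\infty(0,T;V)\cap L^2(0,T;H^2)$. Since $\|\partial_tu_m\|\leq CN(u_m)+\nu\|Au_m\|$, the sequence $\{\partial_tu_m\}$ is bounded in $L^2(0,T;H)$.

By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges to some $u$ in $C([0,T];H)$. It also converges weakly in $L^2(0,T;H^2)$, and its time derivatives converge weakly in $L^2(0,T;H)$. We may pass to the limit in (\ref{weak}) for each $\varphi=e_j\in H^2\subset L^\infty$. By density, $u$ is a strong solution.

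Finally, let $\widetilde u$ be any weak solution and $w=\widetilde u-u$. By (\ref{dual}) the chain rule applies to $w$. Using (\ref{lady}) and Lemma \ref{form},
\begin{align*}
\frac12\frac{d}{dt}\|w\|^2+\nu a(w,w)&=-(w\cdot\nabla u,w)\leq C\|\nabla u\|\,\|w\|\,\|w\|_{H^1}\\
&\leq\nu a(w,w)+C_\nu\big(1+\|\nabla u\|^2\big)\|w\|^2.
\end{align*}
Since $w(0)=0$, Gronwall's lemma gives $w=0$.
\end{proof}

\section{Passage to the limit and conclusions}

We can now prove \cite[Theorem 1]{LNP}, with $p>2$ relaxed to $p\geq2$.

\begin{Theorem}\label{main}
Let $\omega_0\in L^p(\Omega)$ with $p\geq2$, let $u_0=K_\Omega[\omega_0]$, and let $u^\nu$ be the weak solution of (\ref{NS}). Then, along some sequence $\nu_k\to0$, the fields $u^{\nu_k}$ converge strongly in $C([0,T];L^2(\Omega))$ to a field $u\in C([0,T];H)\cap L^\infty(0,T;V)$. The limit is a weak solution of the Euler equations:
\begin{equation}\label{euler}
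\int_0^T\!\!\int_\Omega u\cdot\varphi_t+u\cdot(u\cdot\nabla\varphi)\,dx\,dt+\int_\Omega u_0\cdot\varphi(\cdot,0)\,dx=0
\end{equation}
for every divergence-free $\varphi\in C^\infty_c([0,T)\times\overline\Omega)$ tangent to $\partial\Omega$.
\end{Theorem}

\begin{proof}
Since $\Omega$ is bounded, $\omega_0\in L^2(\Omega)$. Let $\nu\leq\nu_0$. By Proposition \ref{wp}, Lemma \ref{apriori} and (\ref{elliptic}), $\|u^\nu(t)\|_{H^1}\leq C$ on $[0,T]$. Then (\ref{dual}) gives $\|u^\nu_t\|_{V'}\leq C$, so that
\[\|u^\nu(t)-u^\nu(s)\|^2\leq\|u^\nu(t)-u^\nu(s)\|_{V'}\,\|u^\nu(t)-u^\nu(s)\|_{H^1}\leq C|t-s|.\]
The Rellich and Arzel\`a--Ascoli theorems provide $\nu_k\to0$ such that $u^{\nu_k}\to u$ in $C([0,T];H)$. The limit inherits the bound in $V$.

Let $\varphi$ be a test field as in the statement. Take $\varphi(\cdot,t)$ in (\ref{weak}) and integrate by parts in time and space:
\[\int_0^T\big[(u^\nu,\varphi_t)+(u^\nu,u^\nu\cdot\nabla\varphi)\big]\,dt+(u_0,\varphi(\cdot,0))=\nu\int_0^Ta(u^\nu,\varphi)\,dt.\]
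The right side is $O(\nu)$. Along $\nu_k$, the strong convergence in $L^2$ takes the left side to that of (\ref{euler}).
\end{proof}

We close with two comments. First, when $\alpha=2\kappa$ one may take $B=0$, and Lemma \ref{apriori} reduces to the enstrophy estimate of J.-L. Lions \cite{Lions} for the free boundary condition. The proof above shows that his method survives the production of vorticity at the wall. Second, the proof neither uses nor reproves the uniform $L^p$ bound on vorticity which serves as an intermediate step in \cite{LNP}; the $L^2$ bound is enough for the theorem. For $L^p$ bounds, for the range $1<p<2$ and for strong convergence of vorticity, we refer to \cite{Demmel}, whose results already include the case $p=2$.

\end{document}
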